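# Exact jamming boundary and slow relaxation of directed traffic on a square lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Data packets are posted at rate $\rho$ on the top row of an $L\times L$ lattice and are forwarded to the more populated of two lower neighbours with probability $p$. The $\rho$–$p$ phase diagram of this model has so far been known only from simulation. We prove that, for any update order which singles out no column, traffic flows freely if and only if $\rho<\min\{1,1/(2p)\}$, at every size $L\ge6$. For other orders and $p<1$ we give an exact criterion in terms of the stationary fluxes. The mean load diverges at least as a simple pole, and the queue length distribution has an exponential tail throughout the free-flow phase. However, in a strip of this phase whose width does not depend on $L$, the decay length of the tail and the relaxation time are exponentially large in $L$. At $p=1$ they exceed $e^{c\sqrt L}$, along a sequence of sizes, for every posting rate in the free-flow phase.

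Key words: Internet traffic, jamming transition, queueing network, large deviations.

## I Introduction

A traffic network jams when some of its nodes receive data faster than they can pass it on. If routing depends on the queues, this may happen well below the total capacity of the network. It is then hard to locate the transition numerically, because a slowly relaxing network and a jammed one look alike in a finite run.

Mukherjee and Manna [1] studied a directed square lattice on which each node forwards one packet per time step to a randomly chosen lower neighbour. They found a transition at the posting rate $\rho_c=1$. Chandra [2] let each node choose the more populated neighbour with probability $p$. His simulations gave $\rho_c=1$ for $p\le1/2$ and a decreasing $\rho_c$ for $p>1/2$, ending at $p=1$ in a lower critical rate $\rho_0=0.24$ for $L=64$ and $0.21$ for $L=128$. He also reported a logarithmic divergence of the mean load in $p_c-p$, exponents below one for its divergence in $\rho_c-\rho$, and a narrow region with an algebraic queue length distribution.

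The closest rigorous results that we know concern a single layer of servers. Moyal and Perry [3] showed that routing errors can destabilise such a system. Bhambay, Mukhopadhyay and Vasantam [4] let each Poisson arrival sample two exponential servers uniformly and join the longer queue with probability $p$. They proved stability exactly below the load $\min\{1,1/(2p)\}$, so the form of our threshold is theirs. On the lattice, however, the comparisons are local, and each row is fed by the correlated output of all the rows above it.

We show that the threshold nevertheless survives to any depth. We also find an effect which has no analogue in one layer: each row can multiply the duration of a congestion received from above. As a result, a stable lattice can have an exponentially long relaxation time. Section II defines the model, and section III contains the results and their proofs.

## II The Model

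We number the rows $k=1,\dots,L$ from the top and the columns by $x\in\mathbb Z_L$, with $L\ge6$. The node $(k,x)$ has a *left child* $(k+1,x-1)$ and a *right child* $(k+1,x)$. Thus the parents of a node $y$ are the nodes $y$ and $y+1$ of the row above. One iteration has three steps.

(i) $K$ packets are posted independently and uniformly on the top row. Here $K=\rho L$ if this is an integer. Otherwise $K$ is drawn from the two nearest integers with mean $\rho L$.

(ii) The rows are swept from top to bottom, one node at a time. A non-empty node sends one packet, with probability $p$ to its currently more populated child and otherwise to the other child. Ties are broken by a fair coin.

(iii) Packets sent by row $L$ leave the system.

A queue $u$ which receives $A$ packets in an iteration therefore becomes $(u+A-1)^+$.

The order of the nodes within the rows is drawn independently at each iteration from an arbitrary fixed law. We call the sweep *homogeneous* if this law is invariant under rotation of the columns. Examples are a random permutation, and a left-to-right sweep begun at a uniformly chosen column. A sweep begun at a fixed column is not homogeneous. Ref. [2] uses a helical sequence without specifying the starting column, so we treat both cases.

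Let $N(t)$ be the number of packets after $t$ iterations, starting from the empty lattice. The traffic *flows freely* if $\mathbb EN(t)$ is bounded, and is *jammed* otherwise. In free flow, time averages of the law have a limit point, which is a stationary law of finite mean. The mean load is $\bar q=\lim_t\mathbb EN(t)/L^2$.

Rows $1,\dots,k$ form a Markov chain $X_k$. We call it *regular* if its mean time to empty is at most $C(1+\text{initial number of packets})$, and its return time $\tau$ to the empty state has an exponential tail. A regular chain splits into independent *cycles* and has a unique stationary law $\pi$.

Let $B_x$ indicate that node $(k,x)$ sends a packet in a given iteration. Its stationary mean is the *flux* $f_x$, and the expected sum of $B_x$ over a cycle is $f_x\mathbb E\tau$. Conservation gives $\sum_xf_x=\rho L$. Hence $f_x=\rho$ for a homogeneous sweep. In the top row this holds for every sweep.

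The *lead* of a node is its queue minus the larger of the two adjacent queues in its row. The letters $c,C$ denote positive constants, which may depend on $L,\rho,p$ unless stated otherwise.

We use the standard drift criterion [5,6]. Let $V\ge0$ have finite sublevel sets, and let its increments have uniformly exponential tails and mean at most $-c$ outside a finite set. Then the hitting time of that set has mean at most $V/c$ and an exponential tail. By repeated trials, the hitting time of any state accessible from all states has mean at most $C(1+V)$ and an exponential tail.

## III Results

### The phase boundary

Put $\rho_c=\min\{1,1/(2p)\}$.

**Theorem 1.**

*(a) For a homogeneous sweep, traffic flows freely if and only if $\rho<\rho_c$. In that case $X_L$ is regular and the stationary load has an exponential tail. For $\rho>\rho_c$, $\mathbb EN(t)$ grows linearly.*

*(b) For an arbitrary sweep, (a) remains true if $p\le1/2$, and $\rho\ge\rho_c$ implies jamming for every $p$. If $1/2<p<1$ and $\rho<1$, traffic flows freely if and only if, successively in the rows $1,\dots,L-1$,*
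$$p\,(f_y+f_{y+1})<1\quad\text{for all }y.\tag{1}$$

For homogeneous sweeps we thus have $p_c=1/(2\rho)$ and $\rho_0=1/2$, with no dependence on size. The proof uses three lemmas.

**Lemma 1.** *Let $\rho<1$, and let $\rho<1/2$ if $p=1$. The empty state of $X_k$ is accessible from every state. It can also persist through an iteration in which any prescribed column is unused.*

*Proof.* Take $K=\lfloor\rho L\rfloor$. Let $y$ be a non-empty node of the highest non-empty row. We find an iteration of positive probability which lowers the content of this row and leaves the rows above it empty. If it is the top row, post on distinct nodes other than $y$.

Otherwise, for $p<1$, post on distinct columns other than $y$. Send each packet to the right child unless that child is strictly more populated. In the empty rows the packets keep their columns.

In the row of $y$, let $v_z$ be the current content of $z$, plus one if parent $z$ still has a packet to send. A move to the right leaves $v$ unchanged. A move to the left transfers a unit from $v_z$ to $v_{z-1}<v_z$, which does not increase $\sum_z(v_z-1)^+$. Initially this sum is less than the content of the row. Finally it equals the content after the row has sent its packets.

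For $p=1$ we have $K<L/2$, so we can post on pairwise non-adjacent columns avoiding $y$ and $y+1$. In the empty rows all choices are ties, and the packets can keep their columns. In the row of $y$, each node receives at most one packet and $y$ receives none. The same postings prove the last claim. ∎

**Lemma 2.** *Put $\bar p=\max\{p,1/2\}$. Suppose that $X_k$ is regular, that the empty state of $X_{k+1}$ is accessible from every state, and that $\bar p(f_y+f_{y+1})<1$ for all $y$. Then $X_{k+1}$ is regular.*

*Proof.* We average a quadratic Lyapunov function over the driving chain, a standard device [7]. Let $u$ be the state of row $k+1$, and put
$$V=\Big(R^2+\sum_yu_y^2\Big)^{1/2},\qquad w_y=u_y/V.$$
Adding or removing a packet at $y$ changes $V$ by $\pm w_y+O(1/R)$ and changes the weights by $O(1/R)$. A packet offered to children of weights $w\ge w'$ contributes on average $pw+(1-p)w'\le\bar p(w+w')$. Empty nodes have weight zero. Given the evolution of $X_k$, one iteration therefore satisfies
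$$\mathbb E\,\Delta V\le\sum_yw_y\,[\bar p(B_y+B_{y+1})-1]+C/R.\tag{2}$$

Now sum over a cycle of $X_k$. Replacing the weights by their initial values costs at most $C\,\mathbb E\tau^2/R$. The mean change per cycle is thus at most $-c\sum_yw_y+C/R$, with $c,C$ independent of $R$. For $\|u\|_2\ge R$ we have $\sum_yw_y\ge1/\sqrt2$, so the drift is uniformly negative there if $R$ is large. The increments are bounded by $\sqrt L\,\tau$.

The drift criterion applies to $u$ observed at the ends of cycles. Since cycle lengths are independent with exponential tails, its conclusions also hold in real time. From a general state we first wait for $X_k$ to empty, and meanwhile row $k+1$ gains at most $L$ packets per iteration. ∎

The same proof shows that $X_1$ is regular for $\rho<1$. The cycles then have length one, and the bracket in (2) is replaced by $\rho-1$.

For the converse, let $p>1/2$. Give each sending node $x$ a uniform variable $U_x$, and send its packet left when $U_x$ is at most the current probability of doing so. Then node $y$ never receives more than
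$$\hat A_y=B_y\mathbf 1\{U_y>1-p\}+B_{y+1}\mathbf 1\{U_{y+1}\le p\}.\tag{3}$$
It receives exactly $\hat A_y$ if its lead at the start of the iteration is at least 2. In that case $y+1$ receives at most
$$B_{y+1}\mathbf 1\{U_{y+1}>p\}+B_{y+2}\mathbf 1\{U_{y+2}\le p\},\tag{4}$$
and a symmetric bound holds for $y-1$.

Let $\zeta$ be the sum of $\hat A_y-1$ over a cycle of $X_k$. Then $\mathbb E\zeta=-\epsilon_y\mathbb E\tau$, where $\epsilon_y=1-p(f_y+f_{y+1})$.

**Lemma 3.** *Let $p>1/2$, let $X_k$ be regular with all $f_x<1$, and suppose $\mathbb E\zeta^2>0$. Take a stationary law of $X_{k+1}$ with finite mean, and let $\nu$ be that law conditioned on $X_k$ being empty. Then*
$$\epsilon_y^+\,\mathbb E_\nu u_y\ \ge\ c\,\nu(\text{the lead of }y\text{ is at least }m).\tag{5}$$
*The constants $c,m$ depend only on an exponential moment bound for $\tau$ and on lower bounds for $1-\max f_x$ and $\mathbb E\zeta^2$.*

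*Proof.* The law $\nu$ is stationary for the step $u\to u'$ made in one cycle. Define $\zeta_\pm$ in the same way as $\zeta$, but from the bounds (4) for $y\pm1$. Their means are negative, and $|\zeta|,|\zeta_\pm|\le\tau$. Put
$$\hat u_y=u_y+\zeta,\qquad \hat u_{y\pm1}=\max\{u_{y\pm1}+\zeta_\pm,\tau\}.$$
If the initial lead is at least $2\tau$, then $u'_y=\hat u_y$ and $u'_{y\pm1}\le\hat u_{y\pm1}$. In every case, $u'$ and $\hat u$ differ by at most $2\tau$ in these three coordinates.

Let $Z=e^{\theta u_{y-1}}+e^{\theta u_{y+1}}$. For a small fixed $\theta$ we have $\mathbb EZ(\hat u)\le(1-c)Z(u)+C$. For $R\ge1/\theta$, define
$$\sigma=\theta^{-1}\log(e^{\theta R}+Z),\qquad \Psi=u_y^2-(R+\sigma)^2.$$
Since $(R+\sigma)^2$ is concave and increasing in $Z$,
$$\mathbb E\Psi(\hat u)-\Psi(u)\ge\mathbb E\zeta^2-2\epsilon_yu_y\mathbb E\tau+\frac{2(R+\sigma)}{\theta}\,\frac{cZ-C}{e^{\theta R}+Z}.\tag{6}$$

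Suppose that $\Psi(u)>0$. The lead is then at least $g=u_y-\sigma>R$. If $2\tau\le g$, we have $\Psi(u')\ge\Psi(\hat u)$. Otherwise the two values differ by at most $C\tau(u_y+\tau)$. Replacing $\hat u$ by $u'$ in (6) therefore costs at most
$$C(g+\sigma)e^{-cg}\le C'(R+\sigma)e^{-c'R}.$$

If $Z\ge e^{\theta R}$ and $R$ is large, the last term of (6) exceeds this cost. If $Z<e^{\theta R}$, then $R+\sigma\le2R+C$, so the cost and the negative part of that term both tend to zero as $R\to\infty$. For a large fixed $R$ we obtain
$$\mathbb E\Psi^+(u')-\Psi^+(u)\ge\mathbf 1\{\Psi(u)>0\}\big(\tfrac12\mathbb E\zeta^2-2\epsilon_y^+u_y\mathbb E\tau\big).$$

The increment of $\Psi^+$ is integrable under $\nu$, because $\nu$ has finite mean. By stationarity its expectation is zero. Finally, a lead larger than $2R+\theta^{-1}\log3$ implies $\Psi>0$. This gives (5). ∎

*Proof of Theorem 1.* **Free flow.** For a homogeneous sweep, the flux condition of Lemma 2 reads $2\bar p\rho<1$ in every row, which is $\rho<\rho_c$. Lemmas 1 and 2 then give regularity by induction on $k$. For an arbitrary sweep, Lemma 1 gives $f_x<1$. The induction therefore works whenever $p\le1/2$ and $\rho<1$, and also under (1).

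The load during a cycle of $X_L$ is at most $L\tau$, so $\pi$ has an exponential tail. The law at time $t$ is bounded by $\pi/\pi(0)$ and converges to $\pi$. Hence $\mathbb EN(t)$ is bounded and converges.

**Jamming.** For $\rho\ge1$, each top node is a queue with independent, non-degenerate inputs of mean $\rho$. Its mean is unbounded, and grows linearly if $\rho>1$.

Now let $p>1/2$ and $1/3\le\rho\le1$, so that $2\le K\le L$. We claim that, from any state with an empty top row, some node of row 2 gains a lead of $m$ within $m$ iterations with probability at least $(e^{-L}/4)^m$, the top row remaining empty.

Let $M$ be the longest queue in row 2. Take the first top node in the sweep which has a child of length $M$, and call that child $y$. Post on distinct nodes, including both parents of $y$. This has probability at least $K!/L^K\ge e^{-L}$. When each parent acts, $y$ is at least as populated as its other child. So $y$ receives both packets with probability at least $1/4$. The adjacent queues then do not grow, and $y$ has a lead of at least one. Repeating with the same $y$ proves the claim.

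For $\rho<1$ we apply Lemma 3 with $k=1$. We have $\mathbb E\zeta^2\ge e^{-L}/4$, and every $\epsilon_y$ equals $\epsilon=1-2p\rho$. The claim bounds the sum over $y$ of the right side of (5) from below, so
$$\epsilon^+\sum_y\mathbb E_\nu u_y\ge c.\tag{7}$$
For $\epsilon\le0$ there is therefore no stationary law of finite mean, and the traffic is jammed.

If $\epsilon<0$ and $\rho\le1$, the input (3) has rate $2p\rho>1$. Queues fed by (4) have input rate $\rho$ and remain $o(t)$. By the strong law of large numbers, a sufficiently large lead is kept forever with positive probability. This gives linear growth.

Finally, let $1/2<p<1$, and suppose (1) first fails in row $k$, at $y$. Then $X_k$ is regular and $\rho L\ge f_y+f_{y+1}>1$, so $K\ge2$ has positive probability. Every route has positive probability. Hence a cycle of length one can bring two packets to $y$ and at most one to each other node. Thus $\mathbb E\zeta^2>0$, and the right side of (5) is positive, while its left side is zero. No stationary law of finite mean exists. ∎

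### Divergence of the mean load

**Theorem 2.** *For a homogeneous sweep and $\rho<\rho_c$,*
$$\bar q\ge\frac{\rho(\rho-1/L)}{2L(1-\rho)}.$$
*If also $p>1/2$ and $1/3\le\rho\le\rho_1<1$, then $\bar q\ge c/(1-2p\rho)$, where $c$ depends only on $L$ and $\rho_1$.*

*Proof.* Squaring the queue recursion shows that a top node with input $A$ has stationary mean $\mathbb E[A(A-1)]/(2(1-\rho))$. Here $\mathbb E[A(A-1)]\ge\rho(\rho-1/L)$, which gives the first bound.

The second bound follows from (7) and $\mathbb E_\pi u_y\ge\mathbb E_\nu u_y/\mathbb E\tau$. The constants are uniform because the cycles of the top row are stochastically increasing in $\rho$. ∎

Since $1-2p\rho=2\rho(p_c-p)=2p(\rho_c-\rho)$, the divergence is at least a simple pole in either variable. For these sweeps and fixed $L$, a logarithm or an exponent below one cannot be the asymptotic law.

### The queue length distribution

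Theorem 1 excludes an algebraic tail at any fixed size, but the exponential decay may be extremely slow. Let $M$ be the longest queue below the top row, and define the decay length $\xi$ by
$$1/\xi=\limsup_{l\to\infty}\ -l^{-1}\log\pi(M\ge l).$$
Such a queue grows by at most one per iteration. Starting from the empty lattice, the total variation distance to $\pi$ at time $t$ is thus at least $\pi(M>t)\ge e^{-t/\xi-o(t)}$. The relaxation time, meaning the inverse of the exponential rate of convergence, is therefore at least $\xi$.

From now on the sweep is homogeneous, $p>1/2$ and $\rho<\rho_c$. Put
$$\epsilon=1-2p\rho,\qquad\Gamma=\frac{1-\rho}{\rho_c-\rho}=\frac{2p(1-\rho)}{\epsilon}.$$

**Theorem 3.**

*(a) Let $\Gamma>4$, that is, $\rho>(2-p)/(3p)$. If $3$ divides $L$, then*
$$\xi\ge a\,L^{-3}(\Gamma/4)^{L-2},\qquad a=\epsilon(\Gamma/4-1)=\tfrac12p(1+3\rho)-1.$$

*(b) If $p<1$ and $\Gamma\ge100$, then $\xi\ge\epsilon L^{-1}(\Gamma/32)^{L-2}$ for every $L\ge24$.*

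*(c) Let $p=1$, and choose an integer $d\ge4$ with $1/d<\rho<1/(d-2)$, which is possible for every $0<\rho<1/2$. Then $\xi\ge e^{c\sqrt L}$ for all large multiples $L$ of $d$, with $c$ independent of $L$.*

For example, at $p=3/4$ the boundary is $\rho_c=2/3$. At $\rho=0.6$ and $L=129$, part (a) gives $\xi>10^{14}$.

The proofs use the usual change of measure of large deviation theory. We alter the dynamics so that a long queue becomes typical, and we pay the likelihood ratio. To pass to the stationary law we use
$$\pi(M\ge l)\ge\frac{\pi(0)}{t+1}\,\mathbb P(\text{from the empty lattice, }M\text{ reaches }l\text{ by time }t).\tag{8}$$

A *$k$-loop* is a way of running rows $1,\dots,k$ from the empty state until a stopping time, of finite mean $T$, at which they are empty again. We may use auxiliary randomness and alter the probabilities of posting positions and routing decisions. We use only moves of positive true probability, and we never alter the law of $K$ or of the sweep order.

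The *cost rate* $h$ of a loop is its expected log-likelihood ratio against the true dynamics, divided by $T$. Its flux $f_x$ is the expected number of packets sent by $(k,x)$, divided by $T$. Wald's identity gives $\sum_xf_x=\rho L$. By homogeneity, rotating a loop by a random amount averages its fluxes and preserves $h$.

Posting for one iteration on prescribed distinct nodes is a 1-loop with $h\le L$. The next lemma lowers the cost rate from one row to the next.

**Lemma 4.** *Let $p<1$. Take a $k$-loop with $k<L$, and put $a_y=p(f_y+f_{y+1})-1$ and $t_y=1+a_y/\epsilon$. Let $S$ be a set of pairwise non-adjacent nodes of row $k+1$, such that $a_y>0$ on $S$ and every other node is adjacent to $S$. Let $s\ge\max_St_y$.*

*(i) We have $\xi\ge a_y/h$ for each $y\in S$.*

*(ii) There are $(k+1)$-loops, indexed by $n\to\infty$, of mean length $nTs+o(n)$ and with cost rate tending to $h/s$. In them, each $y\in S$ sends in all but an expected $o(n)$ of the first $nTt_y$ iterations.*

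*Proof.* Run $n$ independent copies of the loop, and afterwards let rows $1,\dots,k$ follow the true dynamics. Until time $nTt_y$, *favour* each $y\in S$: let both its parents choose it with probability $p$, whatever the queues. Stop when all the copies are complete, the time is at least $nTs$, and $X_{k+1}$ is empty.

The copies last $nT+o(n)$ iterations. During them a favoured node $y$ receives (3), at rate $1+a_y$. Afterwards this input has rate $2p\rho=1-\epsilon$. By the law of large numbers, the queue at $y$ rises linearly to $nTa_y$ and then falls linearly to zero at time $nTt_y$, with uniform error $o(n)$. It then stays $o(n)$, since (3) always bounds its input.

A node outside $S$ has input rate at most $(1-p)+p=1$ during the copies, by (4), and at most $2p\rho$ afterwards. Its queue is $o(n)$ throughout. All these errors are $o(n)$ in probability. They are also $o(n)$ in mean, because they are bounded by a constant times the elapsed time, which is uniformly integrable after division by $n$.

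Thus a favoured node leads by at least 2 in all but $o(n)$ iterations. In the iterations where it does, favouring agrees with the true rule. In the others, each decision changes the log-likelihood ratio by at most $\log(p/(1-p))$. The total log-likelihood ratio is therefore $nTh+o(n)$.

At time $nTs$ the expected content of $X_{k+1}$ is $o(n)$, so by regularity it empties in a further mean time $o(n)$. This proves (ii). Stopping at the end of the copies shows that a queue of length $nTa_y-o(n)$ is reached in time $O(n)$ with true probability at least $e^{-nTh-o(n)}$. Now (8) gives (i). ∎

*Proof of Theorem 3(a) for $p<1$.* We show by induction that there are $k$-loops with fluxes of period 3, with $f_0$ arbitrarily close to 1, and with cost rate at most $L(\Gamma/4)^{1-k}$ plus an arbitrarily small error.

Since $\rho>1/3$, we can start by posting on distinct nodes which include all multiples of 3. Here and after each step, we restore periodicity by a random rotation through a multiple of 3.

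Conservation gives $f_{-1}+f_0+f_1=3\rho$. One of $f_{\pm1}$ is thus at least $(3\rho-f_0)/2$. The child $y$ shared by that node and node $0$ has
$$a_y\ge\tfrac12p(f_0+3\rho)-1,$$
and the right side tends to $a$ as $f_0\to1$. Apply Lemma 4(ii) with $S=y+3\mathbb Z$ and $s=t_y$. The nodes of $S$ get flux tending to 1. The cost rate is divided by $s$, which in the limit is at least $1+a/\epsilon=\Gamma/4$. Rotating $y$ to $0$ completes the induction.

At $k=L-1$, Lemma 4(i) gives $\xi\ge aL^{-1}(\Gamma/4)^{L-2}$. ∎

*Proof of Theorem 3(b).* We replace period 3 by a single Fourier mode. Choose $\omega\in[2\pi/3,3\pi/4]$ to be a multiple of $2\pi/L$, and put
$$\hat f=\frac1L\sum_xf_xe^{-i\omega x},\qquad\beta=\frac{1-\rho}{12},\qquad s=\frac{\Gamma\cos(\omega/2)}{12}.$$
From $\Gamma\ge100$ we get $\rho\ge0.49$, $s\ge\Gamma/32$ and $s\cos(\omega/2)>1$. We show that there are $k$-loops with $|\hat f|\ge\beta$ and cost rate at most $Ls^{1-k}$, again up to an arbitrarily small error in the cost rate.

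For $k=1$, post on the $K$ nodes with the largest values of $\cos\omega x$. The sum of these values is concave in $K$ and vanishes at $K=0$ and $K=L$. Its maximum is $\frac12\sum_x|\cos\omega x|\ge L/4$. The sum is therefore at least $\frac14\min\{K,L-K\}\ge(L-K)/12$, which gives $|\hat f|\ge\beta$.

Given such a $k$-loop, rotate it by $j$ with probability $(1+r\cos(\omega j+\alpha))/L$, where $r=\beta/|\hat f|$. The fluxes become $\rho+r\,\mathrm{Re}(e^{i(\omega x+\alpha)}\hat f)$. For any phase $\phi$ we can thus arrange that
$$|f_x-\rho|\le\beta,\qquad f_y+f_{y+1}=2\rho+2\beta\cos(\omega/2)\chi_y,\qquad\chi_y=\cos(\omega y+\phi).$$
Then $t_y=s\chi_y$. Let $S$ consist of the nodes with $\omega y+\phi\in(-\omega/2,\omega/2]$ modulo $2\pi$. These nodes are local maxima of $\chi$, and $S$ satisfies the hypotheses of Lemma 4.

Let $f'$ be the fluxes of the new loop. A packet sent by $x$ enters a child whose mean value of $\chi$ is at least
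$$\tfrac12(\chi_{x-1}+\chi_x)-(p-\tfrac12)|\chi_x-\chi_{x-1}|.$$
While a child of $x$ is favoured, the minus sign becomes a plus sign. For $1\le t\le s$, node $x$ sends on average $nT(\rho t+f_x-\rho)+o(n)$ packets by time $nTt$. The first terms have a non-negative total, since $\sum_y\chi_y=0$ and $\sum_y\chi_y(f_y+f_{y+1})\ge0$. Summing the second terms gives
$$|\hat f'|\ge\frac1L\sum_y\chi_yf'_y\ge(p-\tfrac12)\big(\rho D(\phi)-2\beta/s\big)-o(1),$$
where
$$D(\phi)=\frac2L\sum_{y\in S}\chi_y(2\chi_y-\chi_{y-1}-\chi_{y+1})-\frac1L\sum_x|\chi_x-\chi_{x-1}|.$$

The average of $D$ over $\phi$ is
$$\frac2\pi\sin\frac\omega2\Big[(\omega+\sin\omega)\sin\frac\omega2-2\Big].$$
This increases on our range of $\omega$ and exceeds $0.31$ at $\omega=2\pi/3$. Choose $\phi$ with $D(\phi)\ge0.31$. We have $2\beta/(\rho s)<0.06$ and $(2p-1)\rho=1-\rho-\epsilon\ge0.98(1-\rho)$. Hence $|\hat f'|\ge0.12(1-\rho)>\beta$ for large $n$, which completes the induction.

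At $k=L-1$ take $\phi=0$. Then $a_0=\epsilon(s-1)\ge\epsilon$, and Lemma 4(i) finishes the proof. ∎

*Proof of Theorem 3(c), and of (a) for $p=1$.* For (a) set $d=3$. Below the top row, call the columns divisible by $d$ *walls*. The columns between two walls form a *channel*, with *lanes* $1,\dots,d-1$.

**Building the walls.** For $n$ iterations, post one packet on each wall column and let it keep its column. Deal the other $K-L/d\le L/d$ packets to the channels in turn. Within each channel, aim them at the wall rows $j=2,\dots,L$ in turn. A packet aimed at row $j$ descends lane 2 to row $j-2$ and then moves left twice. For $j=2$ it is posted in lane 1.

Each of these moves goes to a child at least as populated as the other one. (For $d=3$, the wall nodes which a packet passes in lane 2 have already received a packet.) Given $K$, each prescribed iteration has probability at least $e^{-L}2^{-L^2}\ge e^{-L^2}$. So with probability at least $\frac12e^{-L^2n}$ we reach a state in which every wall node holds $bn+o(n)$ packets and all other nodes are empty. Here $b=(d\rho-1)/(L-1)$.

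**Erosion.** The walls now erode from the top. In *stage $k$* they occupy rows $k,\dots,L$. While each of these wall nodes leads by at least 2, it sends in every iteration and takes all packets from both its parents. The remaining nodes then form a Markov chain $Y_k$. Each channel is fed by lanes $2,\dots,d-1$ of row $k-1$, at total rate $(d-2)\rho<1$. Packets leave a channel only by entering the wall on its left or by leaving the lattice.

For $d\ge4$ we alter the dynamics in stage $k$, using an integer $J\ge1$. For $i=1,\dots,d-2$, ties at lane $d-i$ of row $k+iJ-1$ are broken to the left.

The chain $Y_k$ is regular. For $d=3$, no channel node receives two packets in one iteration, so the channels stay empty and Theorem 1 applies. For $d\ge4$, the proof of Lemma 2 applies row by row. Indeed, at $p=1$ the bound (2) holds for any tie rule, and the parents which can feed a channel node have total flux at most $(d-2)\rho$.

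For accessibility, first empty the rows above $k$ by Lemma 1. Since $\lfloor\rho L\rfloor<2L/d$, we can then post on distinct columns congruent to $0$ or $2$ modulo $d$, omitting any chosen channel. The packets can descend in their columns to row $k-1$. Each channel receives at most one of them and the chosen channel receives none. Repeating this empties the channel rows from the top down.

The unique stationary law of $Y_k$ is invariant under rotation by $d$, so all walls have the same rates. A wall node in row $k$ drains at rate $\epsilon$. A wall node in row $j>k$ grows at the rate $a_{kj}\ge0$, which is the flux of lane 1 in row $j-1$.

Suppose that a stage starts with $o(n)$ packets outside the walls. By regularity these are cleared in time $o(n)$. The law of large numbers for cycles then shows that the other queues remain $o(n)$ and that the walls follow the above rates. This holds until the wall nodes of row $k$ are $o(n)$, and the passage to the next stage changes every queue by only $o(n)$. By induction, with probability tending to one, the wall nodes of row $j$ hold $nH_j+o(n)$ packets at the start of stage $j$, where
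$$H_j=b+\sum_{k=2}^{j-1}H_k\,a_{kj}/\epsilon.\tag{9}$$
Stage $j$ lasts $nH_j/\epsilon+o(n)$ iterations.

**The case $d=3$.** Every choice inside a channel is a fair coin, so $a_{k,k+i}=\rho2^{-i}$. Then (9) gives
$$H_{j+1}=\frac b2+\frac{\epsilon+\rho}{2\epsilon}H_j\ge\frac\Gamma4H_j.$$
Only the building of the walls has a cost. By (8), $\xi\ge H_L/L^2$. Since $b\ge a/L$, this proves (a).

**The case $d\ge4$.** Suppose that the column to the right of a given lane sends nothing into that lane. Each node of the lane then has a single feeder, and is empty whenever that feeder acts. So the flux of the lane is at least halved from row to row, and it becomes zero below a node with altered ties.

Apply this successively to lanes $d-1,d-2,\dots,2$. Every altered node has flux at most $2^{1-J}$, and all the traffic of a channel enters the wall by row $k+dJ$. For $k\le L-dJ$ we thus have
$$\sum_{j=k+1}^{k+dJ}\frac{a_{kj}}\epsilon=\mu,\qquad\mu=\frac{(d-2)\rho}{1-2\rho}>1,$$
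where the inequality follows from $d\rho>1$. Iterating (9) from row 2 gives
$$H_*=\max_jH_j\ge bL^{-1}\mu^{\lfloor(L-2)/(dJ)\rfloor}.$$

There are at most $L$ stages, each with at most $L$ altered nodes. Each altered decision costs at most $\log2$. Including the building of the walls, a queue of length $nH_*-o(n)$ is reached at a cost of at most $n(L^2+2^{1-J}L^2H_*/\epsilon)+o(n)$. By (8),
$$1/\xi\le L^2/H_*+2^{1-J}L^2/\epsilon.$$
Taking $J=\lceil\sqrt L\rceil$ proves (c). ∎

To sum up, for homogeneous sweeps the phase boundary is $\rho_c=\min\{1,1/(2p)\}$, the mean load diverges at least as a simple pole, and the free-flow phase contains a strip of exponentially slow relaxation. At $p=1$ there is no positive posting rate at which the relaxation time is bounded by a power of $L$.

The boundary measured in [2] lies below this line, and two effects may contribute to the difference. A sweep with a fixed starting column can make the fluxes unequal and so lower the boundary through (1), which we have not evaluated in closed form. Slow relaxation may also make a stable lattice appear jammed. Theorem 3 concerns the far tail and the asymptotic rate of convergence, so it does not prove that a typical finite run is affected. Whether the mean load itself grows exponentially with $L$ in this strip remains open.
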